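\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ea}{\mathbb{E}_{\overline a}}
\newcommand{\Pa}{P_{\overline a}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textit{Technical Report}

\medskip
{\LARGE Instrumental Variable Identification}

{\LARGE of Marginal Structural Models}

{\LARGE without Independent Compliance Type}

\bigskip
\textbf{Abstract}
\end{center}

\noindent Tchetgen Tchetgen, Michael and Cui (2018) identified marginal structural models (MSMs) from a time-varying instrumental variable by assuming that the unmeasured confounder does not modify the additive effect of the instrument on treatment. This report replaces that sufficient condition by an exact one, and then shows how to do without it. For every linear model of compliance, with arbitrary instruments and polytomous treatments, we give a condition that is sufficient for identification of the counterfactual law and, under overlap, necessary. The compliance model need not be specified in advance. Under a completeness condition it is revealed by the covariates that follow each treatment, and new weights are obtained by solving linear equations in the observed law. For a confounder with finitely many states we obtain sharp thresholds. Suppose that treatment takes $n$ values, the confounder is a hidden Markov process with $k$ states, and an instrument with at least two levels is available at each time. Then the counterfactual laws are generically identified if and only if the first instrument has more than $(n-1)k$ levels and the outcome has at least $k$. No monotonicity, effect homogeneity or negative control is used. If the time-varying covariates also have at least $k$ levels, a single baseline instrument suffices for any number $J\ge2$ of treatment times if and only if it has at least $nk$ levels.

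\section{Introduction}

The marginal structural models of Robins (1998) describe the joint effects of a time-varying treatment, and are usually fitted under a sequential randomization assumption (SRA). Tchetgen Tchetgen, Michael and Cui (2018), hereafter TMC, showed that a time-varying instrumental variable (IV) can replace SRA. Their key condition is \emph{independent compliance type} (ICT), which extends a point exposure condition of Wang and Tchetgen Tchetgen (2018). It says that, at every time, the instrument shifts the probability of treatment by the same amount at all values of the unmeasured confounder. This is a strong requirement. It fails, for instance, for most parameter values of a logistic treatment model. It also requires a relevant instrument at every treatment time.

This report gives three results. Theorem \ref{thm:main} determines exactly when a linear restriction on compliance identifies the counterfactual law; the identification lemma of TMC is a special case. Theorem \ref{thm:weights} shows that the restriction can be learned from the observed data, which yields weights that remain valid when the instrument and the confounder interact. Theorem \ref{thm:count} and Corollary \ref{cor:count} count the instrument levels needed when the confounder has finitely many states. There, the bound on the number of states is the only assumption added to the IV model. For a binary treatment and a binary confounder, a three-level instrument at baseline followed by binary instruments is generically enough, and binary instruments throughout are not.

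The closest earlier work retains ICT. Michael et al.\ (2024) and Cui et al.\ (2023) develop it for mean and Cox models, and Chen, Zhang and Cui (2025) extend it to categorical and continuous instruments under the name additive IV. Michael et al.\ also prove that a variant of ICT is necessary for identification by weights of a restricted form. Our converse applies to every method of identification. Other longitudinal approaches restrict treatment effects or outcome ranks (Robins, 1994; Han, 2021), give bounds (Chen and Zhang, 2023), or target a subgroup of compliers (Wang, Chan and Gao, 2026).

Several ideas below come from elsewhere. For a point exposure, linear conditions for IV identification under given restrictions on selection are due to Heckman and Pinto (2018), Navjeevan, Pinto and Santos (2023) and Goff (2024). Theorem \ref{thm:main} is a longitudinal result in that tradition. We use completeness as it is used in proximal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Ying et al., 2023), although we need no negative control outcome. Completeness involving the outcome itself appears in D'Haultf{\oe}uille (2010). Han and Xu (2025) use relations among outcome distributions across instrument values to bound treatment effects. Generic identifiability is understood as in Allman et al.\ (2015). To our knowledge, Theorems \ref{thm:weights} and \ref{thm:count} are new even for a point exposure.

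\section{Notation and definitions}

There are $J$ treatment times, $j=0,\dots,J-1$. At time $j$ there arise, in this order, measured covariates $L(j)$ together with an unmeasured state $U(j)$, an instrument $Z(j)$, and a treatment $A(j)$. The outcome is $Y=L(J)$, and $U(J)$ is constant. Earlier outcomes may be included in $L(j)$, and $V$ is a function of $L(0)$. The treatment $A(j)$ takes $n_j$ values, $2\le n_j<\infty$. All other variables take values in standard Borel spaces. If no instrument is available at time $j$, then $Z(j)$ is constant. Overbars denote histories, and $H(j)=\{\ol L(j),\ol A(j-1),\ol Z(j-1)\}$. We write $\ol L_{\ol a}$ and $Y_{\ol a}$ for the counterfactual covariate process and outcome under the regime $\ol a$.

\medskip
\underline{Assumption (1): Latent sequential randomization and exclusion}. Given the entire past, $A(j)=a$ with probability $\pi_j\{a\mid H(j),Z(j),U(j)\}$, and $\{L(j+1),U(j+1)\}$ has law $q_{j+1}\{\cdot\mid\ol L(j),\ol A(j),U(j)\}$. The law $\Pa$ of $(\ol L_{\ol a},\ol U_{\ol a})$ is generated by the initial law $q_0$ and the kernels $q_j$, with treatment fixed at $\ol a$.

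\medskip
\underline{Assumption (2): IV independence and positivity}. Given the entire past, $Z(j)$ has a density $f_j\{\cdot\mid H(j)\}>0$ with respect to a fixed probability measure $\mu_j$.

\medskip
Dependence on $\ol U(j)$ through $U(j)$ alone is no restriction, because $U(j)$ may contain its own history. A \emph{structure} is a choice of latent state spaces and kernels satisfying these assumptions. A quantity is \emph{identified} in a class of structures if all members that generate the given observed law agree on its value.

Let $\HH_j=L^2(\mu_0\otimes\dots\otimes\mu_j)$ be the space of square integrable functions of $\ol z(j)$, with inner product $\langle\cdot,\cdot\rangle$. We write $\mu$ for the product measure and put $\HH_{-1}=\mathbb R$, so that $\HH_{j-1}\subset\HH_j$. Fix a regime $\ol a$, write $\Ea$ for expectation under $\Pa$, and define the random element of $\HH_j$
\[
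\Pi_j^a(\ol z)=\pi_j\{a\mid \ol L(j),\ol a(j-1),\ol z(j),U(j)\}\prod_{i<j}\pi_i\{a(i)\mid \ol L(i),\ol a(i-1),\ol z(i),U(i)\}.
\]
This is the probability of following $\ol a$ up to time $j-1$ and then taking $a$, as a function of the instruments. \emph{Throughout, an omitted superscript means $a=a(j)$.} With $\Pi_{-1}=1$, we have $\sum_a\Pi_j^a=\Pi_{j-1}$. The \emph{compliance profile} at time $j$ is $(\alpha_j^a)_a$, where
\[
\alpha_j^a=\Ea\{\Pi_j^a\mid\ol L(j),U(j)\},\qquad \gamma_j=\Ea\{\Pi_{j-1}\mid\ol L(j),U(j)\}.
\]
Under $\Pa$, the history $\ol U(j-1)$ is independent of all variables after time $j$ given $\{\ol L(j),U(j)\}$. We call this the Markov property. It allows $\Pi_j^a$ to be replaced by $\alpha_j^a$ when conditioning on covariates and on $U(j),U(j+1),\dots$. In particular, with $\alpha_{-1}=1$,
\begin{equation}\label{eq:rec}
\alpha_j^a=\pi_j(a\mid\cdot)\,\gamma_j,\qquad \sum_a\alpha_j^a=\gamma_j=\Ea\{\alpha_{j-1}\mid\ol L(j),U(j)\}.
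\end{equation}

\begin{lemma}\label{lem:density}
On the event $\ol A(j)=\ol a(j)$, the distribution of $\{\ol Z(j),\ol L(j+1),\ol U(j+1)\}$ has density $\Pi_j(\ol z)\prod_{i\le j}f_i\{z(i)\mid h(i)\}$ with respect to $\mu\otimes\Pa$. Hence, given the $f_i$, the observed law on the event $\ol A=\ol a$ determines and is determined by the $\HH_{J-1}$-valued measure
\begin{equation}\label{eq:obs}
D\mapsto\Ea\left[\Pi_{J-1}\,1\{\ol L(J)\in D\}\right].
\end{equation}
\end{lemma}

\begin{proof}
Multiply the kernels in temporal order. The factors $q_i$ make up $\Pa$, and the factors $\pi_i$ make up $\Pi_j$. For the second claim, integrate out $\ol U$ and divide by $\prod_if_i>0$.
\end{proof}

\section{Brief review of MSM inference under independent compliance type}

An MSM is a model for the laws of the counterfactual outcomes given $V$, such as $\EE(Y_{\ol a}\mid V)=m(\ol a,V;\beta_0)$. Let $f^*(\ol a\mid V)$ be a user-specified treatment law. To fit the MSM it is enough to have an observable weight $\Omega$ such that
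\begin{equation}\label{eq:msm}
\EE\{\Omega\,g(\ol A,\ol L)\mid V\}=\sum_{\ol a}f^*(\ol a\mid V)\,\EE\{g(\ol a,\ol L_{\ol a})\mid V\}.
\end{equation}
Weighting by $\Omega$ then turns any estimating function that would be unbiased in a trial randomized according to $f^*$ into an unbiased one. For binary $A(j)$ and $Z(j)$, the ICT assumption is
\begin{equation}\label{eq:ict}
\pi_j\{1\mid H(j),1,U(j)\}-\pi_j\{1\mid H(j),0,U(j)\}=\delta_j\{H(j)\}\neq0 .
\end{equation}
The main result of TMC is that \eqref{eq:msm} then holds with
\begin{equation}\label{eq:tmc}
\Omega=f^*(\ol A\mid V)\prod_{j=0}^{J-1}\frac{(-1)^{Z(j)+A(j)}}{\Pr\{Z(j)\mid H(j)\}\,\delta_j\{H(j)\}}.
\end{equation}

\section{MSM inference without independent compliance type}

\subsection{A necessary and sufficient condition}

A \emph{linear compliance model} assigns to each time $j$ and history $\{\ol a(j-1),\ol l(j)\}$ a closed linear subspace $\cC_j\subset\HH_j^{\,n_j}$, whose orthogonal projection is measurable in $\ol l(j)$. The subspaces may depend on the observed law.

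\medskip
\underline{Assumption (3): Linear compliance model}. For all $j$ and $\ol a$, $(\alpha_j^a)_a\in\cC_j$ almost surely under $\Pa$.

\medskip
For example, let $p_j^a=\Pr\{A(j)=a\mid H(j),Z(j)\}$, viewed as a function of $\ol z(j)$, and write $x^+=\sum_ax^a$. Treatment that does not depend on $U(j)$ corresponds to the subspace $\{x:x^a=p_j^ax^+\text{ for all }a\}$. ICT and the additive IV model say that $\pi_j(a\mid\cdot)-p_j^a$ does not depend on $z(j)$, and correspond to
\begin{equation}\label{eq:aiv}
\cC_j=\{x:\ x^a-p_j^ax^+\in\HH_{j-1}\text{ for all }a\}.
\end{equation}
The whole space imposes no restriction. Different choices may be made at different times and histories.

Fix $\ol a$ and a covariate path $\ol l=\ol l(J-1)$. A \emph{chain} at $\ol l$ is an array $x=(x_j^a)$ such that, with $x_{-1}=1$,
\begin{equation}\label{eq:chain}
(x_j^a)_a\in\cC_j,\qquad \sum_ax_j^a=x_{j-1}\qquad(j=0,\dots,J-1).
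\end{equation}
It is \emph{null} if $x_{J-1}=0$. A null chain describes a subject who obeys the compliance model and who never completes the regime, whatever the instruments. The subject is formal, because the entries of a chain may be negative.

\medskip
\underline{Condition (N): No null chain}. There is no set $C$ of covariate paths with $\Pa(C)>0$ on which a null chain can be chosen measurably and with uniformly bounded entries.

\medskip
We say that \emph{overlap} holds if there are $c>0$ and a probability measure $\nu$ such that $\pi_j\ge c$ for all $j$ and $q_J(\cdot\mid\ol l,\ol a,u)\ge c\,\nu$ for all arguments. Overlap is used only for converses. When it holds, $\Pa$ has the same null sets of covariate paths as the observed law given $\ol A=\ol a$, so (N) is a condition on the observed law alone. Our main result follows.

\begin{theorem}\label{thm:main}
Consider the class of structures satisfying Assumptions (1)--(3), and fix $\ol a$.
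\begin{enumerate}
\item[(a)] If (N) holds, the law of $\ol L_{\ol a}$ is identified.
\item[(b)] If (N) fails and overlap holds, then $\EE\,g(Y_{\ol a})$ is not identified for any bounded $g$ that is not $\nu$-almost surely constant.
\item[(c)] Suppose that $w=w(\cdot\,;\ol a,\ol l)\in\HH_{J-1}$ is measurable in $\ol l$ and satisfies $\langle w,x_{J-1}\rangle=1$ for every chain $x$, at $\Pa$-almost every $\ol l$. Then, whenever the left side is integrable,
\begin{equation}\label{eq:weight}
\EE\left[\frac{1(\ol A=\ol a)\,w\{\ol Z;\ol a,\ol L(J-1)\}}{\prod_jf_j\{Z(j)\mid H(j)\}}\,g(\ol L)\right]=\EE\,g(\ol L_{\ol a}).
\end{equation}
If the instruments take finitely many values, such a $w$ exists if and only if (N) holds.
\end{enumerate}
\end{theorem}

If (c) applies to every regime, then \eqref{eq:msm} holds with
\begin{equation}\label{eq:omega}
\Omega=f^*(\ol A\mid V)\,w\{\ol Z;\ol A,\ol L(J-1)\}\Big/\prod_jf_j\{Z(j)\mid H(j)\}.
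\end{equation}
Thus, with finite-valued instruments and overlap, whenever the counterfactual laws are identified at all they are identified by weighting.

To recover the earlier results, take the model \eqref{eq:aiv} and suppose that $p_j$ varies with $z(j)$ at every history. If $x_j=0$, then $p_jx_{j-1}$ does not depend on $z(j)$, so $x_{j-1}=0$. A null chain would therefore have $x_{-1}=0$, and (N) holds. In the binary case with $\mu_j$ uniform, $w=\prod_j2(-1)^{z(j)+a(j)}/\delta_j$ satisfies (c) and gives \eqref{eq:tmc}.

TMC state their assumptions as counterfactual independences, which are slightly weaker than Assumption (1). Their formulation is also covered. Part (c) uses our assumptions only along the one regime $\ol a$, and along that regime we may replace every $U(j)$ by $\ol L_{\ol a}$. Consistency then gives Assumption (1), and their IV independence and positivity give Assumption (2). Averaging \eqref{eq:ict} over the original confounder given $\{H(j),\ol L_{\ol a}\}$, using their latent SRA and IV independence, gives \eqref{eq:ict} for the new one.

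\subsection{New weights learned from the observed data}

We now let the data supply the subspaces. Let $\rho_j(\ol z)$ be the conditional density of $\ol Z(j)$ given $\{\ol A(j),\ol L(j+1)\}$, divided by $\prod_{i\le j}f_i\{z(i)\mid h(i)\}$. Let $\cR_j^a$ be the smallest closed subspace of $\HH_j$ that contains $\rho_j$ with probability one, conditionally on $\ol A(j-1)=\ol a(j-1)$, $A(j)=a$ and $\ol L(j)=\ol l(j)$. For discrete data, $\cR_j^a$ is the column space of an observable matrix, with rows indexed by $\ol z(j)$ and columns by $l(j+1)$. In general it is the closed range of the conditional mean of $\rho_j\otimes\rho_j/(1+\|\rho_j\|^2)$, so its projection is measurable.

\medskip
\underline{Assumption (4): Revealed compliance}. For all $j$, $a$ and $\ol a$, $\alpha_j^a\in\cR_j^a$ almost surely under $\Pa$.

\medskip
This is Assumption (3) with $\cC_j=\prod_a\cR_j^a$. It follows from a condition that does not involve the treatment mechanism.

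\begin{lemma}\label{lem:complete}
Suppose that, for all $j$ and $\ol a$, $L(j+1)$ is complete for $U(j)$: if $h$ is a bounded function of $\{\ol L(j),U(j)\}$ and $\Ea\{h\mid\ol L(j+1)\}=0$, then $h=0$ almost surely. Then Assumption (4) holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:density} and the Markov property, $\Ea\{\alpha_j\mid\ol L(j+1)\}$ is almost surely either zero or a positive multiple of $\rho_j$, and it lies in $\cR_j$. Let $N$ be the projection onto $\cR_j^\perp$, which is a function of $\ol L(j)$. For $v\in\HH_j$, the bounded variable $h=\langle v,N\alpha_j\rangle$ has conditional mean zero, so it vanishes. Letting $v$ run through a countable dense set gives $N\alpha_j=0$. Since $a(j)$ is arbitrary, the claim follows.
\end{proof}

For finite $U(j)$, completeness holds when the laws of $L(j+1)$ in the different latent states are linearly independent. Put $w_{-1}=1$ and $\cR_{-1}=\mathbb R$. For $j=0,\dots,J-1$, consider the following equations for $w_j=w_j\{\cdot\,;\ol a(j),\ol l(j)\}\in\HH_j$:
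\begin{equation}\label{eq:bridge}
\begin{aligned}
\langle w_j,v\rangle&=\langle w_{j-1},v\rangle&&\text{for all }v\in\cR_{j-1},\\
\langle w_j,v\rangle&=0&&\text{for all }v\in\cR_j^a\text{ and all }a\ne a(j).
\end{aligned}
\end{equation}
They involve only the observed law.

\begin{theorem}\label{thm:weights}
Consider the class of structures satisfying Assumptions (1), (2) and (4).
\begin{enumerate}
\item[(a)] If \eqref{eq:bridge} has measurable solutions for all $j$, $\Pa$-almost surely, then the law of $\ol L_{\ol a}$ is identified and \eqref{eq:weight} holds with $w=w_{J-1}$.
\item[(b)] If the instruments take finitely many values, such solutions exist if and only if (N) holds. Under overlap, with $\nu$ not a point mass, their existence is therefore necessary and sufficient for identification. They exist, in particular, if $\cR_{j-1}\cap\sum_{a\ne a(j)}\cR_j^a=\{0\}$ for all $j$.
\end{enumerate}
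\end{theorem}

The weight $w_j$ is a signed mixture of instrument values under which nobody leaves the regime. This resembles identification at infinity (Heckman, 1990), but no actual instrument value needs to make treatment certain. The weight may use earlier instruments, so $Z(j)$ is allowed to be constant.

For an example, take $J=1$, no baseline covariates, $Z\in\{0,1,2\}$ and binary $U$. Let $\Pr(A=1\mid Z=z,U=u)$, as a function of $z$, be $(\frac14,\frac12,\frac14)$ in one state and $(\frac12,\frac12,\frac34)$ in the other. ICT fails for every pair of instrument levels. If the law of $Y_0$ depends on $U$, the observable equations
\[
\sum_zc_z=1,\qquad\sum_zc_z\Pr(A=0,Y\in\cdot\mid Z=z)=0
\]
have the unique solution $c=(-4,3,2)$. This mixture gives treatment probability one in both states, so $\EE(Y_1)=\sum_zc_z\EE(AY\mid Z=z)$. The outcomes of the untreated thus reveal how to weight the treated.

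The equations also give an estimator. Suppose that the observed variables are finite-valued with positive cell probabilities, that the dimensions of the $\cR_j^a$ are known, and that each sum $\cR_{j-1}+\sum_{a\ne a(j)}\cR_j^a$ is direct. Estimate $\cR_j^a$ by the leading left singular vectors of the empirical matrix of $\rho_j$, and take the minimum norm solutions of \eqref{eq:bridge}. Near the true law, the retained singular values are separated from the others and the linear systems have constant rank. The estimated weight $\widehat\Omega$ is therefore a smooth function of the cell frequencies. Now take a continuously differentiable MSM estimating function whose weighted mean has an invertible derivative at $\beta_0$. By the implicit function theorem and the delta method, the equation weighted by $\widehat\Omega$ has a consistent root that is asymptotically normal at the parametric rate.

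\section{Sharp thresholds for the number of instrument levels}

Suppose now that $Z(j)$, $L(j)$ and $U(j)$ take $m_j$, $r_j$ and $k_j$ values, with $k_j\ge2$ for $0\le j<J$ and $r_J\ge2$. Let $\Theta$ be the set of structures on these spaces with strictly positive, otherwise unrestricted, kernels. We assume neither (3) nor (4). A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial in the free kernel entries, and hence on an open dense set of full measure. Put $k_{-1}=1$ and
\[
M_j=m_0m_1\cdots m_j,\qquad s_j=M_j-k_{j-1}-(n_j-1)k_j .
\]

\begin{theorem}\label{thm:count}
\begin{enumerate}
\item[(a)] Suppose that $s_j<0$ for some $j$, or that $r_J<k_{J-1}$. Fix any regime $\ol a$ and any nonconstant $g$. Through a generic point of $\Theta$ there passes a curve in $\Theta$ along which the observed law is constant and $\EE\,g(Y_{\ol a})$ is not.
\item[(b)] Suppose that $s_j\ge0$ for all $j$, that $r_J\ge k_{J-1}$, and that each $j=1,\dots,J-1$ satisfies
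\[
\text{(i) }r_j\ge k_{j-1},\qquad\text{or}\qquad\text{(ii) }k_j\ge k_{j-1}\text{ and }r_js_j\ge M_{j-1}-k_{j-1}.
\]
At a generic point of $\Theta$, the laws of all the $\ol L_{\ol a}$ are identified in the class of all structures with at most $k_j$ latent states at each time $j$.
\end{enumerate}
\end{theorem}

Under (i), the next covariate reveals the compliance profile, as in Lemma \ref{lem:complete}. Under (ii), it is recovered backwards from later treatments, and there may be no intermediate covariate at all.

\begin{corollary}\label{cor:count}
Let $k_j=k$ and $n_j=n$ for $j=0,\dots,J-1$.
\begin{enumerate}
\item[(a)] If $m_j\ge2$ for all $j\ge1$, the counterfactual laws are generically identified if and only if $m_0>(n-1)k$ and $r_J\ge k$.
\item[(b)] Let $J\ge2$, $r_J\ge k$, and $m_j=1$ for all $j\ge1$. If $r_j\ge k$ for $1\le j<J$, they are generically identified if and only if $m_0\ge nk$. If only $r_j\ge2$ for $1\le j<J$, then $m_0\ge(2n-1)k$ suffices.
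\end{enumerate}
\end{corollary}

\begin{proof}
We have $s_0=m_0-1-(n-1)k$, and $s_j=M_j-nk$ for $j\ge1$. In (a), if $s_0\ge0$ then $s_j\ge2M_{j-1}-nk>M_{j-1}-k\geq0$, so (ii) holds. In (b), the first claim uses (i). The second uses (ii), since $2(m_0-nk)\ge m_0-k$. Necessity follows from Theorem \ref{thm:count}(a).
\end{proof}

The proof of Theorem \ref{thm:count}(b) rests on explicit rank conditions, which can also hold in submodels. Take a binary treatment and $k$ latent states, and let each instrument act only on the current treatment. We show at the end of the appendix that a point of $\Theta$ of this kind is identified if, at all histories:
\begin{itemize}
\item the constant $1$ and the $k$ functions $z\mapsto\pi_0(1\mid l(0),z,u)$ are linearly independent;
\item each later instrument changes the probability of treatment in every latent state;
\item the matrices $(u,u')\mapsto q_j(l,u'\mid u)$, $1\le j<J$, are invertible for every $l$;
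\item the $k$ outcome laws $q_J(\cdot\mid u)$ are linearly independent.
\end{itemize}
After baseline, the instrument's effect may thus have a different size and sign in each latent state.

\section{Final Remarks}

ICT is one of many linear restrictions that exclude a null chain, and a suitable restriction can often be read from the data. Assumption (4) does not contain ICT; the two are different cases of Theorem \ref{thm:main}. The new weights exchange a restriction on the form of the treatment mechanism for the requirement that the instrument and the outcome be rich relative to the confounder.

Some limits should be noted. Our converses concern unrestricted counterfactual laws, and a parametric MSM may still be identified by extrapolation from some regimes to others. Theorem \ref{thm:count} is exact in the designs of Corollary \ref{cor:count}(a), and whenever (i) holds at all intermediate times. It does not decide the designs that meet its necessary conditions but satisfy neither (i) nor (ii) at some time. We have not treated continuous treatments, nor multiply robust and efficient estimation with continuous covariates.

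\begin{center}
{\Large APPENDIX}
\end{center}

We first record a fact used repeatedly. For $i\ge j$, the Markov property gives
\begin{equation}\label{eq:avg}
\Ea\{\Pi_j^a\mid\ol L(i)\}=\Ea\{\alpha_j^a\mid\ol L(i)\}.
\end{equation}
The closed subspace $\cC_j$ depends only on $\ol L(j)$, so under Assumption (3) the vector \eqref{eq:avg}, indexed by $a$, lies in $\cC_j$. Also $\sum_a\Pi_j^a=\Pi_{j-1}$. Hence these averages satisfy \eqref{eq:chain} at all times $j\le i$, almost surely. For $i=J-1$ or $i=J$ they form a chain with entries in $[0,1]$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take two structures in the class with the same observed law, and hence the same $\cC_j$. Let $Q$ and $Q'$ be their laws of $\ol L_{\ol a}$, the first being the true one. Let $y$ and $y'$ be their chains \eqref{eq:avg} with $i=J$. By Lemma \ref{lem:density},
\[
y_{J-1}\,dQ=y'_{J-1}\,dQ'.
\]
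Suppose that $Q\ne Q'$. By the Lebesgue decomposition, there are $\eta>0$ and a set $D$ with $Q(D)>0$ on which $dQ'=\tau\,dQ$ with $0\le\tau\le1-\eta$. On $D$ define
\[
x=(y-\tau y')/(1-\tau),
\]
where $\tau y'=0$ if $\tau=0$. This is an affine combination of chains, its entries are bounded by $1/\eta$, and $x_{J-1}=0$. Null chains at a given $\ol l(J-1)$ form a closed affine set. So the $Q$-mean of $x$, given $\ol L(J-1)$ and $\ol L(J)\in D$, is a bounded measurable null chain on the set where $Q\{D\mid\ol L(J-1)\}>0$. That set has positive probability, contradicting (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $x$ be a bounded measurable null chain on $C$, with $\Pa(C)>0$. Let $y$ be the chain \eqref{eq:avg} with $i=J-1$, and put $d=1_C(x-y)$. Then $d$ is a bounded function of the covariate path and, with $d_{-1}=0$,
\begin{equation}\label{eq:d}
(d_j^a)_a\in\cC_j,\qquad\sum_ad_j^a=d_{j-1},\qquad d_{J-1}=-1_C\,y_{J-1}.
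\end{equation}
Let $\phi$ be a positive multiple of $g-\int g\,d\nu$ with $|\phi|\le1$. Then $\int\phi\,d\nu=0$ and $\int g\phi\,d\nu>0$. We build a second structure, marked by primes, with the same instrument densities.

\emph{Latent states.} At baseline draw $\{\Lambda,U(0)\}$ from the $\Pa$-law of $\{\ol L(J-1),U(0)\}$, and draw an independent fair sign $\xi=\pm1$. Set $L(0)=\Lambda(0)$. While treatment has agreed with $\ol a$, the latent state is $U'(j)=\{U(j),\Lambda,\xi\}$. If $\ol A(j)=\ol a(j)$ and $j<J-1$, set $L(j+1)=\Lambda(j+1)$ and draw $U(j+1)$ from its $\Pa$-law given $\ol L(J-1)=\Lambda$ and $U(j)$. At the first $j$ with $A(j)\ne a(j)$, discard $(\Lambda,\xi)$, draw $\{L(j+1),U(j+1)\}$ from $q_{j+1}$, and use the original kernels from then on. Under $\Pa$, the process $\ol U$ is Markov given $\ol L(J-1)$. Thus, under $\Pa'$, $\{\ol L(J-1),\ol U(J-1)\}$ has its original law and is independent of $\xi$.

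\emph{Treatment and outcome.} On $\ol A(j-1)=\ol a(j-1)$, and on $\ol A=\ol a$ respectively, set
\[
\pi_j'(a\mid\cdot)=\frac{\alpha_j^a+\epsilon\xi d_j^a(\Lambda)}{\gamma_j+\epsilon\xi d_{j-1}(\Lambda)},\qquad
q_J'=q_J+\epsilon(\epsilon+\xi)1_C(\Lambda)\,\phi\,\nu .
\]
Overlap gives $\alpha_j^a\ge c^{J}$. By \eqref{eq:rec} and \eqref{eq:d}, these are probability kernels for small $\epsilon>0$. On the $\mu$-null sets of $\ol z$ where \eqref{eq:d} fails, $\pi'_j$ may be defined arbitrarily.

\emph{Assumption (3) holds.} We claim that $\alpha_j'^a=\alpha_j^a+\epsilon\xi d_j^a$ along $\ol a$. If this holds at time $j-1$, then \eqref{eq:rec} and the Markov property give
\[
\gamma_j'=\Ea\{\alpha_{j-1}\mid\ol L(J-1),U(j)\}+\epsilon\xi d_{j-1}=\gamma_j+\epsilon\xi d_{j-1}.
\]
The same identity is trivial for $j=0$. Multiplying by $\pi'_j$ proves the claim, and these profiles lie in $\cC_j$.

Next consider a regime that first departs from $\ol a$ at time $j$. Under it, the covariates and original latent states have their original law and are independent of $\xi$. Since $\xi$ is discarded and has mean zero, $\gamma'_{j+1}=\gamma_{j+1}$ if $j<J-1$. All later profiles are therefore unchanged.

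\emph{The observed law is unchanged.} For a regime other than $\ol a$, the preceding paragraph shows that the measure \eqref{eq:obs} is unchanged; if the departure occurs at time $J-1$, average over $\xi$ directly. For $\ol a$ itself and a set $F$ of outcomes, averaging over $\xi$ gives
\begin{align*}
\Ea'\{\alpha'_{J-1}\,q'_J(F)\mid\ol L(J-1)\}
={}&\Ea\{\alpha_{J-1}\,q_J(F)\mid\ol L(J-1)\}\\
&+\epsilon^21_C\,(y_{J-1}+d_{J-1})\int_F\phi\,d\nu .
\end{align*}
The last term is zero by \eqref{eq:d}. By Lemma \ref{lem:density}, the two structures have the same observed law. However,
\[
\Ea'g(Y)-\Ea g(Y)=\epsilon^2\Pa(C)\int g\phi\,d\nu>0 .
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $y$ be the chain \eqref{eq:avg} with $i=J$. By Lemma \ref{lem:density}, the left side of \eqref{eq:weight} equals $\Ea\{g(\ol L)\langle w,y_{J-1}\rangle\}=\Ea g(\ol L)$. The existence of $w$ clearly implies (N).

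Now let the instruments be finite-valued. The set $S(\ol l)$ of last terms $x_{J-1}$ of chains is a finite-dimensional affine set, and is almost surely nonempty. Its element $e(\ol l)$ of minimum norm is measurable, since minimum norm solutions of linear systems are given by Moore--Penrose inverses. Where $e\ne0$, the choice $w=e/\|e\|^2$ satisfies $\langle w,s\rangle=1$ on $S$. If $e=0$ on a set of positive probability, the minimum norm null chain is measurable there. It is bounded on a subset of positive probability, so (N) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $x$ satisfy \eqref{eq:chain} up to time $j$ with $\cC_i=\prod_a\cR_i^a$, and let $w_0,\dots,w_j$ solve \eqref{eq:bridge}. Then
\begin{equation}\label{eq:tele}
\langle w_j,x_j\rangle=\langle w_j,x_{j-1}\rangle-\sum_{a\ne a(j)}\langle w_j,x_j^a\rangle=\langle w_{j-1},x_{j-1}\rangle=\dots=1 .
\end{equation}
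Part (a) follows from Theorem \ref{thm:main}(a) and (c), as does the implication from solvability to (N).

For the converse, take minimum norm solutions successively. Suppose that $w_0,\dots,w_{j-1}$ exist almost surely, but the system at time $j$ has no solution on a set of positive probability. In finite dimensions, the system is solvable exactly when $\langle w_{j-1},\cdot\rangle$ vanishes on $\cR_{j-1}\cap\sum_{a\ne a(j)}\cR_j^a$. This proves the last claim of (b). It also provides, on the exceptional set, a vector
\[
v=\sum_{a\ne a(j)}v^a\in\cR_{j-1},\qquad v^a\in\cR_j^a,\qquad\langle w_{j-1},v\rangle=1 .
\]
By \eqref{eq:avg}, almost every value of $\Ea\{\Pi_{j-1}\mid\ol L(j)\}$ is the last term of a chain truncated at time $j-1$. By \eqref{eq:tele}, it has inner product one with $w_{j-1}$, and in particular is nonzero. Lemma \ref{lem:density} then shows that, for almost every $\ol l(j-1)$, these values span $\cR_{j-1}$. For $j=0$ the same statements hold with the single value $1$.

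Write $v$ as a finite linear combination of such values. Taking inner products with $w_{j-1}$ shows that the coefficients sum to one. Hence $v$ is itself the last term of a truncated chain. Extend that chain by $x_j^a=v^a$ for $a\ne a(j)$, by $x_j=0$, and by zeros at later times. This is a null chain, so (N) fails by the last step in the proof of Theorem \ref{thm:main}(c). The statement about identification now follows from Theorem \ref{thm:main}(a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix a history $\{\ol a(j-1),\ol l(j)\}$. Regard $\alpha_j^a$ and $\gamma_j$ as $M_j\times k_j$ matrices with one column for each latent state. Matrices from time $j-1$ have their rows repeated over $z(j)$, and $\alpha_{-1}$ is a column of ones. Under $\Pa$ and given $\ol l(j)$, let $\lambda$ be the law of $U(j)$, and let $B(u,u')$ be the probability that $U(j-1)=u$ given $U(j)=u'$. For $j=0$ put $B=\one^T$. Define
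\[
T_a(u;\,l,u')=\lambda(u)\,q_{j+1}\{l,u'\mid\ol l(j),\ol a(j-1),a,u\}.
\]
Then $\sum_a\alpha_j^a=\gamma_j=\alpha_{j-1}B$ and $T_a\one=\lambda$. By Lemma \ref{lem:density}, the probability of reaching this history with instruments $\ol z(j)$, taking $a$, and moving to $(l,u')$ is
\begin{equation}\label{eq:cell}
\Pa\{\ol l(j)\}\,(\alpha_j^aT_a)\{\ol z(j);l,u'\}\prod_{i\le j}\Pr\{z(i)\mid h(i)\}.
\end{equation}

We use two facts about genericity. First, all these matrices are rational functions of the kernels, so a maximal rank attained at one point of $\Theta$ is attained generically. Second, $\gamma_j>0$. Therefore, as $\pi_j$ varies at this history, any $n_j-1$ of the matrices $\alpha_j^a$ jointly fill an open set, while $\alpha_{j-1}$ and $B$ stay fixed. They do so independently for different values of $l(j)$.

\smallskip
\emph{Part (a), when some $s_j<0$.} Take the first such $j$, and any $\ol l(j)$. Generically $\alpha_{j-1}$ has rank $k_{j-1}$, because $s_{j-1}\ge0$ or $j=0$. Consider the $k_{j-1}-1$ differences between its first column and the others, together with the columns of $\alpha_j^a$ for $a\ne a(j)$. These are at least $M_j$ vectors, so generically they span $\mathbb R^{M_j}$. Expressing the first column of $\alpha_{j-1}$ in terms of them gives vectors $b$ and $c_a$ with
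\[
\alpha_{j-1}b=\sum_a\alpha_j^ac_a,\qquad\one^Tb=1,\qquad c_{a(j)}=0 .
\]
Let $t(u)=\Ea\{g(Y)\mid\ol l(j),U(j)=u\}$. This is a polynomial in the kernels. It is nonconstant in $u$ at a boundary point of $\Theta$ that carries two latent states deterministically to outcomes with different values of $g$. It is therefore generically nonconstant. Put $\zeta=t-(\lambda^Tt)\one$, so that $\zeta^T\lambda=0$. For small $|\epsilon|$ define
\begin{gather*}
G_a=I+\epsilon(c_a-\lambda)\zeta^T,\qquad\alpha_j'^a=\alpha_j^aG_a,\qquad T_a'=G_a^{-1}T_a,\\
B'=B+\epsilon(b-B\lambda)\zeta^T .
\end{gather*}
These matrices have positive entries, and
\[
\sum_a\alpha_j'^a=\alpha_{j-1}B',\qquad\one^TB'=\one^T,\qquad B'\lambda=B\lambda,\qquad T'_a\one=\lambda .
\]
They arise from a point of $\Theta$, obtained by changing three kernels at this history. If $j\ge1$, set
\[
q_j'\{l(j),u'\mid u\}=q_j\{l(j)\mid u\}\,\frac{B'(u,u')\lambda(u')}{(B\lambda)(u)} .
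\]
This replaces $B$ by $B'$ and preserves both $\Pa\{\ol l(j)\}$ and $\lambda$. If $j=0$, then $B'=B$ and $q_0$ is left alone. Let $\pi'_j(a\mid\cdot)$ be the entrywise ratio of $\alpha_j'^a$ to $\alpha_{j-1}B'$. Let $q'_{j+1}$ under treatment $a$ be $\mathrm{diag}(\lambda)^{-1}T'_a$.

Since $\alpha_j'^aT'_a=\alpha_j^aT_a$, the probabilities \eqref{eq:cell} are unchanged. Later kernels and paths that avoid this history are unaffected, so the observed law is unchanged. On the other hand, $G_{a(j)}^{-1}=I+\epsilon\lambda\zeta^T$, so $\one^TT'_{a(j)}=(\one+\epsilon\zeta)^TT_{a(j)}$. Hence $\Ea g(Y)$ changes by
\[
\epsilon\,\Pa\{\ol l(j)\}\sum_u\zeta(u)\lambda(u)t(u)=\epsilon\,\Pa\{\ol l(j)\}\,\mathrm{var}_\lambda(t),
\]
which is nonzero for $\epsilon\neq0$.

\smallskip
\emph{Part (a), when $r_J<k_{J-1}$.} Take $j=J-1$, $a=a(j)$ and any other treatment $\tilde a$, and regard $g$ as a vector. The column space of $T_{\tilde a}$ is a proper subspace of $\mathbb R^{k_j}$, and generically it does not contain $T_ag$. Choose $\zeta$ with $\zeta^TT_{\tilde a}=0$ and $\zeta^TT_ag\ne0$. Then $\zeta^T\lambda=\zeta^TT_{\tilde a}\one=0$. Set
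\[
\alpha_j'^a=\alpha_j^a(I-\epsilon\lambda\zeta^T),\qquad
\alpha_j'^{\tilde a}=\alpha_j^{\tilde a}+\epsilon\,\alpha_j^a\lambda\zeta^T,\qquad
T'_a=(I+\epsilon\lambda\zeta^T)T_a,
\]
and change nothing else. The sum of the profiles, the row sums of $T_a$ and all the probabilities \eqref{eq:cell} are preserved. For small $|\epsilon|$ this is again a point of $\Theta$ with the same observed law, and $\Ea g(Y)$ changes by $\epsilon\Pa\{\ol l(j)\}\zeta^TT_ag$.

\smallskip
\emph{Part (b): rank conditions.} Write $\Sigma_j=\sum_a\col\alpha_j^a$. Generically, the following hold for every $j$ and at every history.
\begin{enumerate}
\item[(R1)] For every $a(j)$, the matrix $[\alpha_{j-1},(\alpha_j^a)_{a\ne a(j)}]$ has full column rank.
\item[(R2)] Either the matrix $(u,l)\mapsto q_{j+1}(l\mid u)$ has rank $k_j$; or else $j\le J-2$, the matrix $B$ at time $j+1$ has rank $k_j$ for every $l(j+1)$, and
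\[
\HH_j\cap\bigcap_{l(j+1)}\Sigma_{j+1}=\col\alpha_j .
\]
\end{enumerate}
Condition (R1) follows by induction from $s_j\ge0$ and the two facts about genericity. The first alternative of (R2) is generic if $r_{j+1}\ge k_j$.

Suppose instead that (ii) holds at time $j+1$. Then $B$ generically has rank $k_j$, so $\col\gamma_{j+1}=\col\alpha_j$. The space $\Sigma_{j+1}$ is spanned by $\gamma_{j+1}$ and any $n_{j+1}-1$ of the $\alpha_{j+1}^a$, so (R1) gives
\begin{equation}\label{eq:dim}
\dim\Sigma_{j+1}=k_j+(n_{j+1}-1)k_{j+1}.
\end{equation}
Work modulo $\col\alpha_j$. The $r_{j+1}$ spaces $\Sigma_{j+1}$ vary independently over open sets of subspaces of codimension $s_{j+1}$, while $\HH_j$ is fixed and has dimension $M_j-k_j\le r_{j+1}s_{j+1}$. In general position their common intersection is zero. This is a maximal rank condition on a linear system, so the second alternative of (R2) is generic.

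\smallskip
\emph{Part (b): identification.} Assume (R1) and (R2). Take any other structure with at most $k_j$ latent states at each time and the same observed law. Omit from its matrices the columns of states that have conditional probability zero. We show by backward induction on $j$ that $\col\alpha_j'=\col\alpha_j$ at every history and for every $a(j)$.

Under the first alternative of (R2), sum \eqref{eq:cell} over $u'$ and divide by the instrument probabilities. The resulting observable matrix has column space $\col\alpha_j$, of dimension $k_j$. The same formula for the other structure puts this space inside $\col\alpha'_j$, whose dimension is at most $k_j$. So the two are equal. This covers $j=J-1$.

Under the second alternative, the induction hypothesis gives $\Sigma'_{j+1}=\Sigma_{j+1}$ for every $l(j+1)$. This space is spanned by $\gamma'_{j+1}$ and at most $(n_{j+1}-1)k_{j+1}$ further columns. By \eqref{eq:dim}, $\gamma'_{j+1}$ has rank at least $k_j$. Since $\col\gamma'_{j+1}\subset\col\alpha'_j$, the two spaces are equal and have dimension $k_j$. Thus $\col\alpha'_j$ lies in $\HH_j$ and in every $\Sigma_{j+1}$. By (R2) it equals $\col\alpha_j$.

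Both structures therefore satisfy Assumption (3) with $\cC_j=\prod_a\col\alpha_j^a$. If a chain has $x_j=0$, then $x_{j-1}=\sum_{a\ne a(j)}x_j^a$, and (R1) forces $x_{j-1}=0$. As $x_{-1}=1$, there is no null chain. Theorem \ref{thm:main}(a) shows that the two structures have the same counterfactual laws.
\end{proof}

\begin{proof}[Proof of the claim after Corollary \ref{cor:count}]
We check (R1) and (R2). The first listed condition is (R1) at $j=0$, for either treatment. Let $j\ge1$, and suppose that $\alpha_{j-1}$ has rank $k$. Invertible transitions make $B$ invertible. So the columns $\gamma_j(u)$ are linearly independent and span $\col\alpha_{j-1}$.

The columns of $\alpha_j^a$ are the products $\gamma_j(u)\,\pi_j\{a\mid z(j),u\}$, where the second factor is a nonconstant function of $z(j)$ alone. If a combination of them with coefficients $c_u$ does not depend on $z(j)$, then
\[
\sum_uc_u\{\pi_j(a\mid z,u)-\pi_j(a\mid z',u)\}\gamma_j(u)=0\quad\text{for all }z,z',
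\]
so every $c_u$ is zero. This gives (R1) at time $j$. It also gives $\HH_{j-1}\cap\Sigma_j=\col\alpha_{j-1}$, and hence (R2) at time $j-1$. The last listed condition is (R2) at time $J-1$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allman, E.~S., Rhodes, J.~A., Stanghellini, E. and Valtorta, M. (2015). Parameter identifiability of discrete Bayesian networks with hidden variables. \emph{J. Causal Inference} 3.
\item Chen, S. and Zhang, B. (2023). Estimating and improving dynamic treatment regimes with a time-varying instrumental variable. \emph{J. R. Stat. Soc. B} 85.
\item Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.
\item Cui, Y., Michael, H., Tanser, F. and Tchetgen Tchetgen, E. (2023). Instrumental variable estimation of the marginal structural Cox model for time-varying treatments. \emph{Biometrika} 110.
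\item D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{J. Econometrics} 154.
\item Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.
\item Han, S. (2021). Identification in nonparametric models for dynamic treatment effects. \emph{J. Econometrics} 225.
\item Han, S. and Xu, H. (2025). On quantile treatment effects, rank similarity, and variation of instrumental variables. arXiv:2510.16681.
\item Heckman, J.~J. (1990). Varieties of selection bias. \emph{Amer. Econ. Rev.} 80.
\item Heckman, J.~J. and Pinto, R. (2018). Unordered monotonicity. \emph{Econometrica} 86.
\item Miao, W., Geng, Z. and Tchetgen Tchetgen, E.~J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105.
\item Michael, H., Cui, Y., Lorch, S.~A. and Tchetgen Tchetgen, E.~J. (2024). Instrumental variable estimation of marginal structural mean models for time-varying treatment. \emph{J. Amer. Statist. Assoc.} 119. arXiv:2004.11769.
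\item Navjeevan, M., Pinto, R. and Santos, A. (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.
\item Robins, J.~M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods} 23.
\item Robins, J.~M. (1998). Marginal structural models. \emph{1997 Proc. Amer. Statist. Assoc., Section on Bayesian Statistical Science}.
\item Tchetgen Tchetgen, E.~J., Michael, H. and Cui, Y. (2018). Marginal structural models for time-varying endogenous treatments: a time-varying instrumental variable approach. arXiv:1809.05422.
\item Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B} 80.
\item Wang, R., Chan, K.~C.~G. and Gao, F. (2026). Principal treatment effects with time-varying nonadherence: instrumented hidden Markov models for survival outcomes. arXiv:2612.00904.
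\item Ying, A., Miao, W., Shi, X. and Tchetgen Tchetgen, E.~J. (2023). Proximal causal inference for complex longitudinal studies. \emph{J. R. Stat. Soc. B} 85.
\end{list}}

\end{document}
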